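\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\AK}{\mathcal{AK}(1)}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gi}{\mathfrak{i}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\e}{\varepsilon}

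\begin{document}

\title[Enveloping algebras of Lie antialgebras]{Relations and structure of enveloping algebras of Lie antialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The enveloping algebra of a Lie antialgebra generated by its odd part is known to be a quotient of the enveloping algebra of a Lie superalgebra. We give explicit generators of the kernel. For half-unital algebras we show that the kernel is generated in degree two, prove a Poincar\'e-Birkhoff-Witt theorem for the quotient, and find all its two-sided ideals. We also construct a finite-dimensional Lie antialgebra with no faithful representation.
\end{abstract}

\maketitle

\section*{Introduction}

Lie antialgebras were defined by Ovsienko \cite{Ovs} in 2007. They form a class of Jordan superalgebras, whose half-unital members had been studied by McCrimmon \cite{McC}. The basic examples are the tiny Kaplansky superalgebra $K_3$, the conformal antialgebra $\AK$, and the algebras of Krichever-Novikov type \cite{LMG2}.

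A Lie antialgebra $\ga$ has an enveloping algebra $\U(\ga)$ and an adjoint Lie superalgebra $\gog_\ga$. It is called \emph{ample} if it is generated by its odd part. The main theorem of Leidwanger and Morier-Genoud \cite[Theorem 2]{LMG} says that, for ample $\ga$,
$$\U(\ga)\simeq\U(\gog_\ga)/\Ic_\ga$$
for some ideal $\Ic_\ga$. Neither this statement nor its later version in \cite{LMG3} describes the ideal or the size of the quotient. They leave open even whether $\ga$ embeds into $\U(\ga)$. Moreover, the Poincar\'e-Birkhoff-Witt (PBW) property formulated in \cite{LMG} holds for $K_3$ but fails for $\AK$.

More is known for particular algebras. For $K_3$ the ideal is generated by the Casimir element of $\osp(1|2)$, see \cite{MG}, and also Shestakov's description of the associative envelope of $K_3$ reported in \cite{MZ}. A presentation for $\AK$ is given in \cite{LMG}. In a related direction, Conley and Martin \cite{CM} proved that the annihilator of $\C[t]$ over the Lie algebra of vector fields on the line is generated in degree two, see also \cite{CG}. Goode \cite{Go} studied annihilators for contact vector fields on the superline, and we claim no novelty for that superalgebra.

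Our main result, Theorem \ref{kernel}, gives generators of $\Ic_\ga$ for every ample $\ga$. Suppose that $\ga$ is also half-unital, as is every simple Lie antialgebra with nonzero odd part. We show that $\Ic_\ga$ is then generated in degree two and is the annihilator of every faithful representation of $\ga$. In this case we also determine the quotient. It satisfies a modified PBW theorem, both $\ga$ and $\gog_\ga$ embed into it, and its proper ideals correspond bijectively to the ideals of $\ga$. No finiteness or projectivity is assumed. Finally, the embedding of $\ga$ can fail if either of the two hypotheses is dropped.

Here is the plan of the article.

In Section \ref{prelim}, we fix the notation and collect some identities and examples.

In Section \ref{structure}, we prove the PBW theorem and classify the ideals of $\U(\ga)$.

In Section \ref{links}, we state and prove the main theorem.

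Section \ref{examples} treats the algebras of Krichever-Novikov type in any genus, and then the counterexample.

Section \ref{appendix} contains two postponed computations.

\section{Ample and half-unital Lie antialgebras}\label{prelim}

\subsection{Definitions}
The ground field $\Kb$ is $\R$ or $\C$. For a supercommutative superalgebra $\ga=\ga_0\oplus\ga_1$ we put $A=\ga_0$, $M=\ga_1$ and
$$x\star a:=2\,x\cdot a,\qquad \{a,b\}:=2\,a\cdot b=-\{b,a\}.$$
Unless stated otherwise, $x,y$ lie in $A$ and $a,b,c,d$ lie in $M$. In this notation, the axioms of a \emph{Lie antialgebra} read:
\begin{enumerate}
\item[(A1)] $A$ is associative, and $\star$ makes $M$ an $A$-module,
\item[(A2)] $2x\{a,b\}=\{x\star a,b\}+\{a,x\star b\}$,
\item[(A3)] $\{a,b\}\star c+\{b,c\}\star a+\{c,a\}\star b=0$.
\end{enumerate}
Exterior powers are taken over $\Kb$. By (A2), the image of
$$\mu:\Lambda^2M\to A,\qquad \mu(a\wedge b)=\{a,b\},$$
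is an ideal of $A$. Thus $\ga$ is ample if and only if $\mu$ is onto.

The algebra $\ga$ is \emph{half-unital} if $A$ has a unit $\e\neq0$ and $\e\star a=a$ for all $a$. Adjoining such an element to any $\ga$ gives a half-unital Lie antialgebra $\ga^+=\Kb\e\oplus\ga$. When $\ga$ is both ample and half-unital, we fix a finite decomposition
\begin{equation}\label{unit}
\e=\sum_k\{a_k,b_k\}.
\end{equation}

\subsection{Examples}\label{JB}
(a) Let $B$ be a commutative associative algebra with a derivation $g\mapsto g'$. The \emph{full derivation algebra} $J(B)$ of \cite{McC} is given by $A=M=B$, $x\star a=xa$ and $\{a,b\}=ab'-a'b$.

(b) Take $B=\Kb[t,s]/(s^2)$ with the derivation $\partial/\partial t$. The spaces $A=\Kb+s\Kb[t]$ and $M=\Kb+\Kb t+s\Kb[t]$ form an ample half-unital subalgebra of $J(B)$. The ring $A$ is local, and the minimal generators $1,t$ of $M$ satisfy $st\star 1=s\star t$. So $M$ need not be projective under our hypotheses.

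\subsection{Inner derivations}
Put
$$D_{a,b}(x):=\{a,x\star b\}-x\{a,b\}.$$
Up to a scalar, these operators give the action of $(\gog_\ga)_0$ on $A$, cf. \cite{Ovs}. We prove the properties that we need.

\begin{lem}\label{der}
Each $D_{a,b}$ is a derivation of $A$, and $D_{a,b}(x)\star c$ is symmetric in $a,b,c$.
\end{lem}

\begin{proof}
Axiom (A2) says that $D_{a,b}=D_{b,a}$. Write (A3) for $(a,x\star b,c)$ and subtract $x$ times (A3) for $(a,b,c)$. This gives $D_{a,b}(x)\star c=D_{c,b}(x)\star a$, and the symmetry follows.

By definition,
$$D_{a,b}(xy)=D_{a,y\star b}(x)+xD_{a,b}(y).$$
Exchanging $a$ and $b$, we see that $D_{a,y\star b}=D_{y\star a,b}$. The sum of these two operators is $2yD_{a,b}$ by (A2). So $D_{a,y\star b}=yD_{a,b}$, and the displayed formula is the Leibniz rule.
\end{proof}

\begin{prop}\label{simple}
A simple Lie antialgebra with $M\neq0$ is ample and half-unital.
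\end{prop}

\begin{proof}
The product is nonzero, so $A\neq0$. The ideals $\mu(\Lambda^2M)\oplus M$ and $A\oplus(A\star M)$ must both equal $\ga$. Thus $\ga$ is ample, and $M=A^2\star M$ shows that $A^2\neq0$. If an ideal $I$ of $A$ is stable under all $D_{a,b}$, then $I\oplus(I\star M)$ is an ideal of $\ga$, so $I=0$ or $I=A$. We conclude by a theorem of Posner \cite{Pos}: a commutative associative algebra with $A^2\neq0$, in which only the ideals $0$ and $A$ are stable under all derivations, has a unit.
\end{proof}

\section{Structure of the enveloping algebra}\label{structure}

\subsection{Notations}
In an associative algebra we write $[u,v]=uv-vu$ and $u\circ v=uv+vu$, whatever the parities. The \emph{enveloping algebra} $\U(\ga)$ of \cite{LMG} is the unital associative algebra generated by the vector space $\ga$ with the relations
\begin{equation}\label{rel}
xy=x\cdot y,\qquad x\circ a=x\star a,\qquad [a,b]=\{a,b\}.
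\end{equation}
We use the same letter for an element of $\ga$ and for its image under the canonical map $\iota:\ga\to\U(\ga)$. A \emph{representation} of $\ga$ (an LA-representation in \cite{LMG}) is a $\Z_2$-graded $\U(\ga)$-module. It is \emph{faithful} if no nonzero element of $\ga$ acts by zero.

Any three elements of an associative algebra satisfy
\begin{equation}\label{free1}
[x,[a,b]]=(x\circ a)\circ b-a\circ(x\circ b).
\end{equation}
Therefore, in $\U(\ga)$,
\begin{equation}\label{bal}
(x\star a)\circ b=a\circ(x\star b).
\end{equation}

For the rest of this section $\ga$ is half-unital. Consider the idempotents $e_0=\e$ and $e_1=1-\e$ of $\U(\ga)$, with indices read modulo $2$. From $\e\circ a=a$, $x=e_0xe_0$ and $x\circ a=x\star a$ we get
\begin{equation}\label{peirce}
e_ia=ae_{i+1},\qquad xa=e_0(x\star a),\qquad ax=e_1(x\star a).
\end{equation}

\begin{rem}\label{jordan}
A \emph{specialization} of the Jordan superalgebra $\ga$ is a linear map to an associative algebra satisfying \eqref{rel}, with the first relation weakened to $x\circ y=2\,x\cdot y$. The image of $\e$ is still an idempotent, and $\e\circ x=2x$ forces $x=\e x\e$. So \eqref{peirce} remains valid, and it implies
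$$[x,y]\,a=a\,[x,y]=0.$$
If $\ga$ is ample, then \eqref{unit} gives $[x,y]=[x,y]\e=0$. In that case $\U(\ga)$ is also the universal associative envelope of $\ga$ in the sense of Jordan theory.
\end{rem}

\subsection{The Poincar\'e-Birkhoff-Witt theorem}
Unlike \cite{LMG}, we count only the odd factors. Let $\U_n\subset\U(\ga)$ be the span of the products with at most $n$ factors from $M$ and any number of factors from $A$. The class of an element of $\U_n$ in $\U_n/\U_{n-1}$ is called its \emph{symbol}. The space $\U_0$ is spanned by $A$ and $e_1$. For $n\geq1$, formulas \eqref{peirce} show that $\U_n/\U_{n-1}$ is spanned by the symbols of the elements $e_ic_1\cdots c_n$, with $c_j\in M$.

Let $S=\bigoplus_{n\geq0}S^n$ be the symmetric algebra of $M$ \emph{over $A$}. The symbol of $e_ic_1\cdots c_n$ is symmetric in the $c_j$ by \eqref{rel}. By \eqref{bal}, it does not change when a factor $x\star$ is moved from $c_1$ to $c_2$. So for $n\geq1$ we have linear maps
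$$\psi_i:S^n\to\U_n/\U_{n-1},\qquad \psi_i(c_1\cdots c_n)=e_ic_1\cdots c_n+\U_{n-1}.$$
Let $E_{ij}$, $i,j\in\{0,1\}$, be the matrix units, with indices again read modulo $2$. Define a graded subalgebra $G=\bigoplus G_n$ of $\Mat_2(S)$ by
$$G_0=A\,E_{00}\oplus\Kb\,E_{11},\qquad G_n=S^nE_{0,n}\oplus S^nE_{1,n+1}\quad(n\geq1).$$
By \eqref{peirce}, the formulas $xE_{00}\mapsto x$, $E_{11}\mapsto e_1$ and $FE_{i,i+n}\mapsto\psi_i(F)$ define a surjective homomorphism of graded algebras
$$\Psi:G\to\Gr\U(\ga).$$
Its kernel is a graded ideal, so it is spanned by elements $FE_{i,i+n}$ with $F\in S^n$.

\begin{thm}\label{pbw}
Let $\ga$ be a half-unital Lie antialgebra.
\begin{enumerate}
\item[(i)] If $F\in S^n$ and $FE_{i,i+n}\in\Ker\Psi$, then every $a\in M$ has a power that annihilates $F$ in $S$.
\item[(ii)] If $\ga$ is ample, then $\Psi$ is an isomorphism. In particular $\iota$ is injective, and as a vector space
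$$\U(\ga)\simeq\Kb\oplus A\oplus\bigoplus_{n\geq1}(S^n\oplus S^n).$$
\end{enumerate}
\end{thm}

We map $\ga$ to full derivation algebras and use their representation by differential operators, which in matrix form is that of \cite{Ovs,LMG2}. Embeddings of a similar kind were obtained for simple unital Jordan superalgebras in \cite{ZS}.

\begin{proof}
(i) Fix $a\in M$ and set
$$\Delta(x)=D_{a,a}(x),\qquad \Delta(b)=\{a,b\}\star a.$$
By Lemma \ref{der}, $\Delta$ is a derivation on $A$, and
$$\Delta(x\star b)=x\star\Delta(b)+D_{a,b}(x)\star a=x\star\Delta(b)+\Delta(x)\star b.$$
So $\Delta$ extends to a derivation of $S$. It kills $a$, and therefore induces a derivation $g\mapsto g'$ of $B=S/(\e-a)S$. Denote classes in $B$ by a bar. Then $\bar b'=\overline{\{a,b\}}$, and (A3) becomes
$$\overline{\{b,c\}}=\bar b\,\bar c'-\bar b'\,\bar c.$$

Let $B[\partial]$ be the ring of formal differential operators. It is the free left $B$-module on the powers of $\partial$, with $\partial g=g\partial+g'$. Put
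\begin{equation}\label{rho}
\rho(x)=\begin{pmatrix}\bar x&0\\0&0\end{pmatrix},\qquad
\rho(b)=\begin{pmatrix}0&\bar b\,\partial\\ \bar b&0\end{pmatrix}.
\end{equation}
The product $\rho(b)\rho(c)$ is diagonal, with entries $\bar b\bar c\,\partial+\bar b\bar c'$ and $\bar b\bar c\,\partial$. This gives the third relation in \eqref{rel}, and the first two are clear. We obtain a homomorphism $\rho:\U(\ga)\to\Mat_2(B[\partial])$.

Give $g\partial^mE_{ij}$, where $i,j\in\{0,1\}$, the \emph{weight} $2m+i-j$. This defines an algebra filtration, and $\rho(\U_n)$ has weight at most $n$. An element with symbol $\Psi(FE_{ij})$, where $F\in S^n$, is mapped to
$$\bar F\,\partial^mE_{ij}+\text{terms of weight}<n,\qquad 2m+i-j=n.$$
If the symbol vanishes, then $\bar F=0$, that is, $F=(\e-a)H$ for some $H\in S$. Comparing degrees, we find that the component of $H$ of degree $n+l$ is $a^lF$. It is zero for large $l$.

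(ii) We use operators that lower the degree in $S$.

\begin{lem}\label{lower}
For $a\in M$ and $n\geq0$, there is a $\Kb$-linear map $\lambda_a:S^{n+1}\to S^n$ with
$$\lambda_a(c_0\cdots c_n)=\sum_{j=0}^n\{a,c_j\}\prod_{l\neq j}c_l.$$
For $F\in S^n$, one has $\lambda_a(bF)-\lambda_b(aF)=(n+2)\{a,b\}F$.
\end{lem}

\begin{proof}
The sum is symmetric in the $c_j$. Replacing $c_0$ by $x\star c_0$ multiplies it by $x$ and adds $D_{a,c_0}(x)c_1\cdots c_n$. For $n\geq 1$ the added term is symmetric in $c_0,c_1$ by Lemma \ref{der}. So $\lambda_a$ is well defined.

For $n=0$ the formula is (A2). For $F=c_1\cdots c_n$ its left side is
$$2\{a,b\}F+\sum_{j=1}^n\big(\{a,c_j\}b-\{b,c_j\}a\big)\prod_{l\neq j}c_l,$$
and each term of the sum equals $\{a,b\}F$ by (A3).
\end{proof}

Suppose that $F$ is as in (i) and $F\neq0$. All monomials of large degree in the elements $a_k,b_k$ of \eqref{unit} annihilate $F$. Multiply $F$ by a monomial of maximal degree that does not. We get a nonzero $H\in S^m$, for some $m$, with $a_kH=b_kH=0$ for all $k$. Lemma \ref{lower} gives
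$$(m+2)H=\sum_k\big(\lambda_{a_k}(b_kH)-\lambda_{b_k}(a_kH)\big)=0.$$
This contradiction shows that $\Psi$ is injective.
\end{proof}

\begin{rem}
Part (i) is useful without ampleness. It shows that $\Psi$ is bijective if $M$ is a nonzero free module. If $A$ is Noetherian and $M$ is finitely generated, the elements of $S$ killed by a power of each $a$ form a finitely generated graded ideal, which lives in finitely many degrees. Then $\Psi$ is bijective in all large degrees.
\end{rem}

\subsection{Two-sided ideals}
Ideals of $\ga$ are $\Z_2$-graded, since multiplication by $\e$ has different eigenvalues on $A$ and $M$. Two-sided ideals of $\U(\ga)$ are graded too, since the even part of $u$ is $e_0ue_0+e_1ue_1$.

\begin{thm}\label{ideals}
Let $\ga$ be an ample half-unital Lie antialgebra. Then $\Jc\mapsto\Jc\cap\ga$ is a bijection from the two-sided ideals $\Jc\neq\U(\ga)$ onto the ideals of $\ga$, and
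$$\U(\ga)/\Jc\simeq\U\big(\ga/(\Jc\cap\ga)\big).$$
\end{thm}

\begin{proof}
Let $\gi$ be an ideal of $\ga$, and let $\langle\gi\rangle$ be the ideal that it generates in $\U(\ga)$. By \eqref{rel}, $\U(\ga)/\langle\gi\rangle=\U(\ga/\gi)$, which is nonzero. The algebra $\ga/\gi$ is either zero, or ample and half-unital. So $\langle\gi\rangle\cap\ga=\gi$ by Theorem \ref{pbw}. Passing to the quotient by $\Jc\cap\ga$, it remains to prove that $\Jc\cap\ga=0$ implies $\Jc=0$.

Every two-sided ideal is stable under the operator
$$\Theta(u)=\sum_k(a_k\,u\,b_k-b_k\,u\,a_k).$$

\begin{lem}\label{theta}
One has $\Theta(e_1)=\e$, and $\Theta(\U_n)\subset\U_n$ for all $n$. For $n\geq1$ and $F\in S^n$, the induced map on symbols sends $\psi_{i+1}(F)$ to $\nu_i\psi_i(F)$. Here $\nu_i>0$ is the number of $j\in\{0,\dots,n\}$ congruent to $i$ modulo $2$.
\end{lem}

\begin{proof}
By \eqref{peirce}, $\Theta(e_{i+1}u)=e_i\Theta(u)$. In particular $\Theta(e_1)=\e$. Also $axb-bxa=e_1[a,x\star b]=0$, so $\Theta(A)=0$.

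For $w=c_1\cdots c_n$ we have $awb-bwa=[a,b]w+a[w,b]-b[w,a]$. This equals $T_0+\dots+T_n$, where $T_0=\{a,b\}w$ and
$$T_j=a\,c_1\cdots c_{j-1}\{c_j,b\}c_{j+1}\cdots c_n-b\,c_1\cdots c_{j-1}\{c_j,a\}c_{j+1}\cdots c_n.$$
The even factor in $T_j$ is preceded by $j$ odd factors, so $T_j\in e_j\U_n$. By (A3), $\{c_j,b\}\star a-\{c_j,a\}\star b=\{a,b\}\star c_j$. Hence $T_j$ has symbol $\psi_j(\{a,b\}c_1\cdots c_n)$. Now take $(a,b)=(a_k,b_k)$, sum over $j$ and $k$, and multiply on the left by $e_i$.
\end{proof}

Assume that $\Jc\neq0$ and $\Jc\cap\ga=0$. Let $n$ be minimal with $\Jc\cap\U_n\neq0$. Choose $P\neq0$ in this intersection with $P=e_iP$ for some $i$. If $n=0$, then either $P\in A$ or $\Theta(P)$ is a nonzero multiple of $\e$. Both cases are excluded.

So $n\geq1$, and $P$ has symbol $\psi_i(F)$ with $F\neq0$. A linear combination of $P$ and $\Theta(P)$ gives $Q\in\Jc\cap\U_n$ with symbol $\psi_0(F)+\psi_1(F)$. We may take $Q$ of parity $n$. The symbols of $Q$ and of $a\in M$ correspond to the commuting matrices $F(E_{01}+E_{10})^n$ and $a(E_{01}+E_{10})$. Thus $[a,Q]\in\U_n$. This element has parity $n+1$, so it lies in $\U_{n-1}$, and it vanishes by minimality of $n$.

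It follows that $\Theta(Q)=\e Q$, so $e_1\Theta(Q)=0$. But $e_1\Theta(Q)$ has symbol $\nu_1\psi_1(F)$, which is nonzero by Theorem \ref{pbw}. This contradiction completes the proof of Theorem \ref{ideals}.
\end{proof}

\section{The kernel of $\U(\gog_\ga)\to\U(\ga)$}\label{links}

\subsection{The adjoint Lie superalgebra}
We recall the construction of \cite{Ovs} and \cite[Theorem 1]{LMG}. The odd part of $\gog_\ga$ is $M$. The even part is spanned by bilinear symbols $a\odot b=b\odot a$, subject to $(x\star a)\odot b=a\odot(x\star b)$. The Lie superbracket is determined by
$$[a,b]_\gog=a\odot b,\qquad [a\odot b,c]_\gog=a\cdot(b\cdot c)+b\cdot(a\cdot c).$$
As in \cite{LMG}, we normalize $\U(\gog_\ga)$ so that the supercommutator is twice the bracket. This algebra is generated by $M$, and in it $a\circ b=2\,a\odot b$ and
\begin{equation}\label{relg}
(x\star a)\circ b=a\circ(x\star b),\qquad [a\circ b,c]=\{b,c\}\star a+\{a,c\}\star b.
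\end{equation}
For ample $\ga$, \cite[Theorem 2]{LMG} provides a surjective homomorphism $\pi:\U(\gog_\ga)\to\U(\ga)$ with $\pi(a)=a$ for all $a\in M$. Its kernel is $\Ic_\ga$.

\subsection{Generators of the kernel}
Define $q:\Lambda^2M\to\U(\gog_\ga)$ by $q(a\wedge b)=ab-ba$. Consider three families of elements of $\U(\gog_\ga)$:
\begin{enumerate}
\item[(R1)] $q(\omega)$, where $\omega\in\Ker\mu$;
\item[(R2)] $C(a,b)=2(a\circ b)^2-4\,a^2\circ b^2+[x\star a,b]+[a,x\star b]$, where $x=\{a,b\}$;
\item[(R3)] $\St(a,b,c)=abc+bca+cab-bac-acb-cba$.
\end{enumerate}
Since $a\circ b$, $a^2$ and $b^2$ belong to $\gog_\ga$, the first two families have degree at most two in the usual filtration of $\U(\gog_\ga)$.

\begin{thm}\label{kernel}
Let $\ga$ be an ample Lie antialgebra.
\begin{enumerate}
\item[(i)] The ideal $\Ic_\ga$ is generated by \textup{(R1)}, \textup{(R2)} and \textup{(R3)}.
\end{enumerate}
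Suppose in addition that $\ga$ is half-unital.
\begin{enumerate}
\item[(ii)] The ideal $\Ic_\ga$ is generated by \textup{(R1)} and \textup{(R2)}, and $\Ic_\ga\cap(\Kb\oplus\gog_\ga)=0$.
\item[(iii)] Faithful representations of $\ga$ exist, and the annihilator in $\U(\gog_\ga)$ of each of them is exactly $\Ic_\ga$.
\end{enumerate}
\end{thm}

We need two lemmas. The first uses the classical fact that sectional curvature determines curvature. Call a multilinear map $R$ on $M^4$ a \emph{curvature tensor} if
\begin{gather*}
R(a,b,c,d)=-R(b,a,c,d)=R(c,d,a,b),\\
R(a,b,c,d)+R(b,c,a,d)+R(c,a,b,d)=0.
\end{gather*}
Given the first line, the second says that the total antisymmetrization of $R$ is zero.

\begin{lem}\label{curv}
A curvature tensor with $R(a,b,a,b)=0$ for all $a,b$ is zero. In any Lie antialgebra, the $A$-valued map $\{a,b\}\{c,d\}$ is a curvature tensor.
\end{lem}

\begin{proof}
Linearizing in $a$ gives $R(a,b,c,b)=0$. Linearizing this in $b$ gives $R(a,b,c,d)=R(b,c,a,d)$. The three terms of the cyclic sum are thus equal, and they vanish.

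By (A2), $2\{a,b\}\{c,d\}=\{\{a,b\}\star c,d\}+\{c,\{a,b\}\star d\}$. The total antisymmetrization of each term on the right is zero by (A3).
\end{proof}

\begin{lem}\label{wedge}
If $\ga$ is ample and half-unital, then $\Lambda^3M=(\Ker\mu)\wedge M$.
\end{lem}

This lemma is proved in Section \ref{proofwedge}.

\begin{proof}[Proof of Theorem \ref{kernel}]
We first rewrite the generators. In $\U(\gog_\ga)$, put
$$\tau(a,b,c)=[a,b]\circ c-\{a,b\}\star c.$$
Since $[a\circ b,c]=[b,c]\circ a+[a,c]\circ b$, the second relation of \eqref{relg} says that $\tau(b,c,a)+\tau(a,c,b)=0$. So $\tau$ is totally skew-symmetric. Taking the cyclic sum and using (A3), we get
\begin{equation}\label{tau}
3\,\tau(a,b,c)=2\St(a,b,c).
\end{equation}
In any associative algebra, $[a,b]\circ a=[a^2,b]$ and $[a,b]\circ b=[a,b^2]$. Expanding, one deduces
\begin{equation}\label{free2}
[a,b]^2=(a\circ b)^2-2\,a^2\circ b^2+\big[[a,b]\circ a,\,b\big]+\big[a,\,[a,b]\circ b\big].
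\end{equation}
As $\tau(a,b,a)=\tau(a,b,b)=0$, this yields
\begin{equation}\label{cas}
C(a,b)=2[a,b]^2-[x\star a,b]-[a,x\star b],\qquad x=\{a,b\}.
\end{equation}

(i) By \eqref{rel}, \eqref{tau}, \eqref{cas} and (A2), the three families lie in $\Ic_\ga$. Let $W$ be the quotient of $\U(\gog_\ga)$ by the ideal that they generate. We construct an inverse to the induced map $W\to\U(\ga)$.

For $x\in A$, choose $\omega$ with $\mu(\omega)=x$, and let $\hat x\in W$ be the class of $q(\omega)$. By (R1), this is a well-defined linear function of $x$. Using (R3) and \eqref{tau}, we have in $W$
$$[a,b]=\widehat{\{a,b\}},\qquad \hat x\circ c=x\star c.$$
Then \eqref{free1} and the first relation of \eqref{relg} show that the elements $\hat x$ commute with each other.

The total antisymmetrization of $[a,b][c,d]$ is a linear combination of terms $\St(a,b,c)d$ with permuted arguments, so it vanishes in $W$. By Lemma \ref{curv},
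$$R(a,b,c,d)=\hat x\hat y-\widehat{x\cdot y},\qquad x=\{a,b\},\quad y=\{c,d\},$$
is a curvature tensor. By \eqref{cas} and (A2), $2R(a,b,a,b)$ is the class of $C(a,b)$, which is zero. Hence $R=0$, and $\hat x\hat y=\widehat{x\cdot y}$ for all $x,y\in A$.

All the relations \eqref{rel} now hold in $W$, so we get a homomorphism $\U(\ga)\to W$. It is the required inverse, because both maps fix the generating set $M$.

(ii) View $\tau$ as a linear map on $\Lambda^3M$. For $\omega\in\Ker\mu$ we have $\tau(\omega\wedge c)=q(\omega)\circ c$. By Lemma \ref{wedge} and \eqref{tau}, the family (R3) lies in the ideal generated by (R1).

Next, $\gog_\ga=S^2\oplus S^1$. For $F\in S^n$ with $n=1,2$, the element $\pi(F)\in\U_n$ has symbol $\psi_0(F)+\psi_1(F)$. So $\pi$ is injective on $\Kb\oplus\gog_\ga$ by Theorem \ref{pbw}.

(iii) The left regular module $\U(\ga)$ is a faithful representation by Theorem \ref{pbw}. The annihilator in $\U(\ga)$ of any faithful representation meets $\ga$ trivially, so it is zero by Theorem \ref{ideals}.
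\end{proof}

\begin{cor}\label{prim}
Let $\ga$ be a simple Lie antialgebra with $M\neq0$. Then $\Ic_\ga$ is a primitive ideal generated in degree two. The only ideal strictly between $\Ic_\ga$ and $\U(\gog_\ga)$ is the augmentation ideal.
\end{cor}

\begin{proof}
Theorems \ref{ideals} and \ref{kernel} apply by Proposition \ref{simple}, so only primitivity needs proof. The nonzero idempotent $\e$ is not in the Jacobson radical of $\U(\ga)$. Some primitive ideal therefore avoids $\e$, and this ideal is zero by Theorem \ref{ideals}.
\end{proof}

\begin{ex}
(a) For $K_3$, the space $M$ has a basis $a,b$ with $\{a,b\}=\e$. The family (R1) is zero, and (R2) consists of multiples of $[a,b]^2-[a,b]$. We recover the description in \cite{MG,MZ}.

(b) Without a half-unit, degree two does not suffice. Take $M=\Kb^3$, $A=\Lambda^2M$ and $\mu=\mathrm{Id}$, with all other products zero. Then $\U(\gog_\ga)$ is graded by the length of words in $M$. By Theorem \ref{kernel}(i), the part of $\Ic_\ga$ of length at most three is spanned by $\St(a,b,c)$, for a basis $a,b,c$ of $M$. This element has degree exactly three by the PBW theorem for $\gog_\ga$. So the elements of $\Ic_\ga$ of degree at most two involve only lengths at least four, and they do not generate $\Ic_\ga$.
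\end{ex}

\section{Geometric examples and a counterexample}\label{examples}

\subsection{The algebra $\AK$}
This is $J(\Kb[t^{\pm1}])$, with even basis $\e_m=t^m$, $m\in\Z$, and odd basis $a_i=t^{i+1/2}$, $i\in\Z+\frac12$. It is simple \cite{Ovs}, so Corollary \ref{prim} applies. The module $M$ is free on $a_{-1/2}$. By Theorem \ref{pbw}, the elements
$$1,\qquad \e_m,\qquad a_i\,(a_{-1/2})^n,\qquad \e_0\,a_i\,(a_{-1/2})^n\qquad(n\geq0)$$
form a basis of $\U(\AK)$.

\subsection{Algebras of Krichever-Novikov type}
Let $X$ be a smooth connected complex affine curve, with a chosen square root of its canonical bundle. For $\lambda\in\frac12\Z$, let $\Omega^\lambda$ be the space of regular $\lambda$-densities. The formulas of Section \ref{JB}(a), read in local coordinates, make $\ga_X=\Omega^0\oplus\Omega^{-1/2}$ a half-unital Lie antialgebra. Its adjoint is the Krichever-Novikov superalgebra $\Omega^{-1}\oplus\Omega^{-1/2}$, and \eqref{rho} defines a faithful representation on $V=\Omega^{1/2}\oplus\Omega^0$. Up to normalization, these facts are in \cite{LMG2}.

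\begin{prop}
The annihilator of $V$ in the enveloping algebra of the Krichever-Novikov superalgebra is generated by \textup{(R1)} and \textup{(R2)}. The quotient $\U(\ga_X)$ is the algebra of all differential operators on $V$ that preserve the line of constant functions.
\end{prop}

\begin{proof}
The ideal $\mu(\Lambda^2M)$ contains the functions $\{a,x\star a\}=a^2\,dx$, which have no common zero. So $\ga_X$ is ample, and Theorem \ref{kernel} gives the first statement.

The operators \eqref{rho} kill the constants, so $\U(\ga_X)$ embeds into the stated algebra. Filter this algebra by weight, as in the proof of Theorem \ref{pbw}. A matrix entry of weight $n\geq0$ has its principal symbol in $\Omega^{-n/2}=S^n$. Since the constants are preserved, an entry of order zero must vanish in position $(0,1)$ and be constant in position $(1,1)$. Thus all symbols lie in $G$. They are all attained by $\U(\ga_X)$, and surjectivity follows by induction on the weight.
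\end{proof}

\subsection{A Lie antialgebra with no faithful representation}
We follow the strategy by which Cohn \cite{Cohn} obtained a non-special quotient of a special Jordan algebra.

Let $B$ be the algebra of differential polynomials in $a_1,a_2,a_3,a_4,p_1,p_2,p_3,r$. Let $\gb\subset J(B)$ be the subalgebra generated by the odd copies of these eight variables. Put
$$p_4=-p_1-p_2-p_3,\qquad y_i=\{p_i,r\}\quad(1\leq i\leq4),$$
so that $y_1+y_2+y_3+y_4=0$. Let $\gi$ be the ideal of $\gb$ generated by the four elements $y_i\star a_i$ and by all products of at least seven generators. Set $\gn=\gb/\gi$.

\begin{thm}\label{counter}
The Lie antialgebra $\gn$ is finite-dimensional and ample, and the map $\iota:\gn\to\U(\gn)$ is not injective. The half-unital Lie antialgebra $\gn^+$ has no injective specialization. In particular, neither algebra has a faithful representation.
\end{thm}

\begin{proof}
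The algebra $\gn$ is nilpotent and has finitely many generators, all of them odd. So it is finite-dimensional and ample. Put $x=y_1+y_2=-y_3-y_4$ and
$$z=\{a_1,a_3\}\{x\star a_2,a_4\}-\{a_1,x\star a_3\}\{a_2,a_4\}.$$

\begin{lem}\label{nonzero}
The element $z$ does not belong to $\gi$.
\end{lem}

This lemma is proved in Section \ref{proofnonzero}. Let us show that $z$ vanishes in $\U(\gn)$. In the enveloping algebra of any Lie antialgebra,
\begin{equation}\label{four}
2\,\{a,b\}\cdot\{c,d\}=(a\circ c)\circ(b\circ d)-(a\circ d)\circ(b\circ c).
\end{equation}
Indeed, both sides are curvature tensors, and they agree at $(a,b,a,b)$ by \eqref{free2} and (A2). Write \eqref{four} for $(a_1,a_3,x\star a_2,a_4)$ and for $(a_1,x\star a_3,a_2,a_4)$, and subtract. The terms containing $a_1\circ a_4$ cancel by \eqref{bal}, which leaves
$$2z=\big(a_1\circ(x\star a_2)\big)\circ(a_3\circ a_4)-(a_1\circ a_2)\circ\big((x\star a_3)\circ a_4\big).$$
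Again by \eqref{bal}, we have in $\U(\gn)$
\begin{align*}
a_1\circ(x\star a_2)&=(y_1\star a_1)\circ a_2+a_1\circ(y_2\star a_2)=0,\\
(x\star a_3)\circ a_4&=-(y_3\star a_3)\circ a_4-a_3\circ(y_4\star a_4)=0.
\end{align*}
So $\iota(z)=0$.

Now consider a specialization of $\gn^+$. Identity \eqref{four} still holds, since its proof uses the first relation of \eqref{rel} only for squares. By \eqref{free1}, identity \eqref{bal} holds up to a commutator of two elements of $A$. By Remark \ref{jordan}, such a commutator is annihilated by $M$ on both sides. Each use of \eqref{bal} above concerns a factor that is multiplied by some $a_i\circ a_j$. So the errors disappear, and $z$ is again mapped to zero.
\end{proof}

\section{Appendix: the remaining computations}\label{appendix}

\subsection{Proof of Lemma \ref{wedge}}\label{proofwedge}
Let $T=\Lambda^3M/((\Ker\mu)\wedge M)$. For $x\in A$, let $\sigma_x$ be the derivation of the exterior algebra of $M$ extending $a\mapsto x\star a$. These operators commute with each other. By (A2), $\mu(\sigma_x\omega)=2x\mu(\omega)$ for $\omega\in\Lambda^2M$. So the $\sigma_x$ act on $T$, and
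\begin{equation}\label{swap}
\sigma_{\mu(\omega)}\omega'-\sigma_{\mu(\omega')}\omega\in\Ker\mu\qquad(\omega,\omega'\in\Lambda^2M).
\end{equation}
Put $u=\{a,b\}$. Using \eqref{swap} in the second line and (A3) in the last, we compute in $T$:
\begin{align*}
2\sigma_u(a\wedge b\wedge c)
&=\sigma_u(a\wedge b)\wedge c+\sigma_u(b\wedge c)\wedge a+\sigma_u(c\wedge a)\wedge b\\
&=\sigma_u(a\wedge b)\wedge c+\sigma_{\{b,c\}}(a\wedge b)\wedge a+\sigma_{\{c,a\}}(a\wedge b)\wedge b\\
&=\sigma_u(a\wedge b)\wedge c-a\wedge b\wedge\big(\{b,c\}\star a+\{c,a\}\star b\big)\\
&=\sigma_u(a\wedge b\wedge c).
\end{align*}
Hence $\sigma_{\{a,b\}}(a\wedge b\wedge c)=0$ in $T$, for all $a,b,c$. Linearization in $b$ gives
$$\sigma_u(a\wedge b'\wedge c)=-\sigma_{\{a,b'\}}(a\wedge b\wedge c)\qquad(b'\in M).$$
So $\sigma_u^2$ kills the image of $a\wedge\Lambda^2M$ in $T$, and by symmetry that of $b\wedge\Lambda^2M$. A further linearization in $a$ gives, for $a'\in M$,
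$$\sigma_u(a'\wedge b'\wedge c)=-\sigma_{\{a',b\}}(a\wedge b'\wedge c)-\sigma_{\{a,b'\}}(a'\wedge b\wedge c)-\sigma_{\{a',b'\}}(a\wedge b\wedge c).$$
The right side is killed by $\sigma_u^2$, so $\sigma_u^3=0$ on $T$.

By \eqref{unit}, $\sigma_\e$ is a finite sum of commuting nilpotent operators on $T$, so it is nilpotent. But $\sigma_\e$ is multiplication by $3$. Therefore $T=0$. \qed

\subsection{Proof of Lemma \ref{nonzero}}\label{proofnonzero}
We encode differential polynomials by ordinary polynomials in $t$ and $w=(w_1,\dots,w_4)$. For $y\in B$, define $y\langle g\rangle\in B$, linearly in $g$, by
$$y\big\langle t^mw_1^{m_1}\cdots w_4^{m_4}\big\rangle=y^{(m)}a_1^{(m_1)}\cdots a_4^{(m_4)}.$$
Then $z=x\langle g\rangle$, where
$$g=(w_3-w_1)(w_4-w_2-t)-(w_3+t-w_1)(w_4-w_2)=t\ell$$
and $\ell=w_1+w_2-w_3-w_4$. That is, $z=y_1\langle t\ell\rangle+y_2\langle t\ell\rangle$.

Up to a scalar and a permutation, a product of four odd elements of $J(B)$ is $\{b_1,b_2\}\{b_3,b_4\}$ or $\{\{b_1,b_2\}\star b_3,b_4\}$. If $w_j$ stands for differentiation of $b_j$, these products are given by the quadratic forms
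$$(w_2-w_1)(w_4-w_3),\qquad (w_2-w_1)(w_4-w_1-w_2-w_3).$$
Let $N$ be the span of these forms and their permutations. Every $f\in N$ has the following two properties:
\begin{enumerate}
\item[(a)] the coefficients of $w_1^2,\dots,w_4^2$ add up to zero,
\item[(b)] $f(1,1,1,1)=0$.
\end{enumerate}

Grade $\gb$ by the degrees in $a_1,\dots,a_4,r$ and the total degree in the $p_i$. The generators of $\gi$ are homogeneous, and $z$ has degree $(1,1,1,1,1,1)$. In this degree, $\gi$ is spanned by the products of one element $y_i\star a_i$ with the three elements $a_j$, $j\neq i$. So if $z\in\gi$, then
$$z=\sum_{i=1}^4y_i\langle g_i\rangle,$$
where $g_i$ is obtained from some $f_i\in N$ by replacing $w_i$ with $w_i+t$.

The elements $y_i^{(m)}$, for $i\leq3$ and $m\geq0$, are linearly independent and do not involve the $a_j$. Since $y_4=-y_1-y_2-y_3$, we obtain
$$g_1-g_4=g_2-g_4=t\ell,\qquad g_3=g_4.$$
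Setting $t=0$ shows that the $f_i$ are all equal to one form $f$. The terms in $t^2$ show that the four squares have equal coefficients in $f$, and these coefficients are zero by (a). The terms linear in $t$ give
$$\frac{\partial f}{\partial w_1}=\frac{\partial f}{\partial w_2},\qquad
\frac{\partial f}{\partial w_3}=\frac{\partial f}{\partial w_4},\qquad
\frac{\partial f}{\partial w_1}-\frac{\partial f}{\partial w_4}=\ell.$$
By the first two equations, $f$ is a form in $w_1+w_2$ and $w_3+w_4$. It has no square terms, so it is a multiple of $(w_1+w_2)(w_3+w_4)$. Then $f=0$ by (b), which contradicts the third equation. \qed

\end{document}
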